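# The Extent of the Invariance of the Average Number of Connections for the Continuum Percolation of Convex Objects

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive rigorous bounds on $B_c$, the mean number of connections per object at the percolation threshold, for identical convex objects in two dimensions. A single constant bounds $B_c$ from above for every shape and every distribution of orientations. For orientations uniform in an angular interval, $B_c$ is also at least $1/8$. For general distributions we determine, up to absolute constant factors, how much $B_c$ can vary. For a shape of aspect ratio $\rho$, the ratio of its largest to its smallest value is of order $2^{\sqrt{2\log_2\rho}}/\log_2\rho$. Thus $B_c$ is invariant up to a bounded factor exactly when the aspect ratio is bounded. For sticks with a Lorentzian distribution of orientations, $B_c$ tends to zero as the distribution narrows.

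## I. Introduction

Fractured rock, porous solids and nanowire films are often modeled by overlapping objects placed at random in a continuum. The objects are usually partly aligned, and one would like to predict the percolation threshold from their shape and their distribution of orientations.

The usual prediction rests on the excluded area [1,2]. Let copies of a compact convex set $K$ be placed at the points of a Poisson process of density $N$, and rotated by independent angles with distribution $\mu$. Write $K_\theta$ for $K$ rotated by $\theta$. Two objects at relative angle $\gamma$ intersect when their displacement lies in a region of area $A_{ex}(\gamma)=|K_\gamma-K|$, where the difference is the Minkowski difference. An object has on average $B=N\langle A_{ex}\rangle$ connections, the brackets denoting an average over both orientations. At the density $N_c$ where an unbounded cluster appears,

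$$B_c=N_c\langle A_{ex}\rangle. \tag{1}$$

Balberg proposed that $3.2\le B_c\le4.5$ for isotropic and anisotropic systems alike [3]. Sreenivasan, Baker, Paul and Stanley [4] simulated squares with orientations uniform in $[-\theta_\mu,\theta_\mu]$ and found that $B_c$ changes by at most 1.6% with $\theta_\mu$. They suggested that $B_c$ characterizes a shape, whatever the orientational constraint.

Later simulations gave precise thresholds for squares, sticks and rectangles [5,6]. They also showed that $B_c$ has some dependence on the orientation distribution [7]. Tree-like approximations to the threshold of partly aligned objects are developed in Refs. [8,9]. Rigorous work includes the optimization of shape for aligned objects [10] and the scaling of the threshold with stick length in general dimension [11]. We know of no earlier result that determines how far $B_c$ can vary with $\mu$.

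Here we answer that question for all convex shapes. We give $K$ unit diameter and define its aspect ratio by $\rho=1/|K|\ge4/\pi$. A square has $\rho=2$. A widthless stick has $\rho=\infty$, and for sticks we assume $\langle A_{ex}\rangle>0$. Logarithms are to base 2, and $c,C$ denote positive absolute constants that may change from line to line. For $R\ge1$ let

$$\Phi(R)=\lambda^2\,2^{-\lambda},\qquad \lambda=\sqrt{2\log R}. \tag{2}$$

We prove the following three statements for every convex $K$:

$$B_c\le C\qquad\text{for every }\mu, \tag{3}$$

$$\tfrac18\le B_c\le C\qquad\text{for }\mu\text{ uniform on any }[-\theta_\mu,\theta_\mu],\ \theta_\mu\le\pi, \tag{4}$$

$$c\,\Phi(\rho)\le\inf_\mu B_c\le C\,\Phi(\rho)\qquad\text{for }\rho<\infty. \tag{5}$$

Equation (4) establishes the invariance of Ref. [4], up to absolute constants, for all convex shapes. Equations (3) and (5) give the exact order of the variation over all distributions. The constants are not optimized, and we do not sharpen the numerical figure of 1.6% for squares.

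Two earlier ideas are related to our method. Meester, Roy and Sarkar [12] used widely separated scales to show that the critical covered fraction of discs of unequal sizes is not universal. Our objects are congruent, and the scales are angular. Fontes, Mountford, Ungaretti and Vares [13] proved extinction of the renewal contact process using boxes whose widths double while their heights grow much faster. Their moment condition contains a factor $\exp(\mathrm{const}\sqrt{\ln x})$. Boxes of the same kind appear in Sec. III, where we use them to produce percolation.

We use two standard tools. The first is the multivariate Mecke formula [14]: the expected number of tuples of distinct Poisson points satisfying a condition is the integral of its indicator against the product intensity. The second is a comparison with independent percolation [15]. Consider a site process on $\mathbb Z^2$ with a given finite range of dependence. It percolates if all site probabilities are close enough to 1, and does not percolate if they are close enough to 0. The closeness required depends only on the range.

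## II. Bounds on the Excluded Area

We measure the orientation of an object by the angle between a fixed chord of length 1 and the $x$ axis. Let $h(\theta)\le1$ be the vertical extent of $K_\theta$.

The set $K_\gamma-K$ contains a translate of $K_\gamma$ swept along a horizontal unit segment. Hence

$$A_{ex}(\gamma)\ge 1/\rho+h(\gamma)\ge1/\rho+|\sin\gamma|. \tag{6}$$

Put $b=h(0)$. Since the chord is a diameter, $K$ lies in a $1\times b$ rectangle. It also contains two triangles based on the chord whose heights add up to $b$. Thus $b/2\le1/\rho\le b$. Two $1\times b$ rectangles have excluded area $(1+b^2)|\sin\gamma|+2b(1+|\cos\gamma|)$, so

$$A_{ex}(\gamma)\le 8/\rho+2|\sin\gamma|. \tag{7}$$

We also need a simple set inside each object. The *slat* of slope $\sigma$ is

$$S_\sigma=\{(u,\sigma u+v):|u|\le\tfrac12,\ |v|\le1/\rho\},$$

and its *spine* is the segment $v=0$.

The larger of the two triangles contains a $\frac12\times\frac1{4\rho}$ rectangle with its long side parallel to the chord. Suppose $|\theta|\le\pi/3$ modulo $\pi$, and let $\sigma=\tan\theta$. The coordinates of $(u,\sigma u+v)$ along and across the chord are, up to sign, $u/\cos\theta+v\sin\theta$ and $v\cos\theta$. On $\frac18S_\sigma$ they are bounded by $\frac14$ and $\frac1{8\rho}$. Hence $K_\theta$ contains a translate of $\frac18S_\sigma$.

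Translations that depend only on orientation do not change the law of the Poisson process. Magnifying by 8, we conclude that objects in this angular range percolate whenever the corresponding slats percolate at $1/64$ of the density.

## III. Method for Constructing a Percolating Cluster

A small number of tilted objects can join rare long clusters in pairs and so nearly double their length. A still smaller number of more strongly tilted objects can repeat the process. The following criterion makes this quantitative.

**Criterion.** *There is an absolute constant $C_0\ge64$ with the following property. Let $n\ge5$ and $M_k=n2^{n-k}$, and let $s_0,\dots,s_n>0$ satisfy*

$$s_{k+1}\ge C_0M_ks_k\qquad(0\le k<n). \tag{8}$$

*Suppose that a system of slats contains independent Poisson families $0,\dots,n$, where family $k$ has density at least $C_02^{-n}/s_k$. Suppose that $|\sigma|\le s_0$ in family 0 and $|\sigma|\ge s_k$ in family $k\ge1$. Then the system percolates.*

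We use only one *piece* of each slat. In family 0 it is the spine. In family $k\ge1$ it is the central part of the spine with vertical extent $s_k/4$, whose horizontal extent is at most $1/4$. Set

$$\ell_k=\frac14+\frac{2^k(2n-k)}{8n},\qquad t_k=M_ks_k.$$

We first show, for $0\le k<n$, that the pieces of families $0,\dots,k$ cross an $\ell_k\times t_k$ rectangle from left to right with probability at least $1/2$. These pieces have vertical extent less than $t_k$, so alternate rectangles in a vertical stack are crossed independently. The claim therefore implies

$$P(\text{an }\ell_k\times2jt_k\text{ rectangle is crossed})\ge1-2^{-j},\qquad j=1,2,\dots \tag{9}$$

**First scale.** We have $\ell_0=1/2$. A single spine crosses the rectangle if its center lies in the central $\frac12\times(t_0-s_0)$ region. The mean number of such spines is at least $\frac12(M_0-1)C_02^{-n}\ge1$, which proves the claim for $k=0$.

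**From $k-1$ to $k$.** The $\ell_k\times t_k$ rectangle contains $4M_k$ horizontal bands of height $s_k/8$, separated by gaps of the same height. In each band consider the leftmost and the rightmost parts of width $\ell_{k-1}$. They overlap in a region of width

$$2\ell_{k-1}-\ell_k=\frac14+\frac{2^k}{8n}.$$

By Eq. (8) the band has height at least $8t_{k-1}$. By Eq. (9), families $0,\dots,k-1$ cross both parts with probability at least $1/2$.

Now consider a piece of family $k$ centered in the overlap, at least $1/8$ from its vertical sides. It crosses the overlap from top to bottom, and so joins the two horizontal crossings. The mean number of such pieces is at least

$$\frac{C_02^{-n}}{s_k}\cdot\frac{s_k}8\cdot\frac{2^k}{8n}\ge\frac1{M_k}.$$

A band is thus crossed in this way with probability at least $\frac12(1-e^{-1/M_k})\ge1/(4M_k)$. The pieces of the earlier families are shorter than the gaps, so these events are independent for different bands. At least one occurs with probability at least $1-e^{-1}>1/2$. This proves the claim.

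**Last scale.** Put $\ell=\ell_{n-1}\ge2^{n-4}\ge2$, and tile the plane with cells of width $\ell/3$ and height $s_n/24$. By Eqs. (8) and (9), a row of three cells is crossed horizontally with probability at least $1-2^{-\lfloor C_0/48\rfloor}$.

A column of three cells is crossed vertically by any piece of family $n$ centered in its central $(\ell/3-1/4)\times(s_n/8)$ region. The mean number of these pieces is at least $C_02^{-n}\ell/48\ge C_0/768$.

Take as sites the cells with both indices even. Call a site open if the four three-cell blocks joining it to its neighboring sites are all crossed lengthwise. Horizontal and vertical crossings meet in the cell of an open site, so an infinite path of open sites gives an unbounded cluster. A piece extends over at most two cell widths and six cell heights, so the range of dependence is an absolute constant. For large $C_0$ the open sites percolate, and the criterion is proved.

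## IV. Lower Bound on the Percolation Threshold

We now show that no arrangement of orientations is more efficient than this construction, apart from a constant factor. Precisely, for $R\ge1$,

$$\langle A_{ex}\rangle\ge1/R\quad\Longrightarrow\quad B_c\ge c\,\Phi(R). \tag{10}$$

Let $\lambda$ be as in Eq. (2), and let $n$ be the least positive integer with $n+2\log n\ge\lambda$. If $n\ge2$, then $(n-1)^22^{n-1}<2^\lambda$ and $\lambda\le6(n-1)$. Hence $2^{-n}\ge\Phi(R)/72$, and this also holds for $n=1$. Put

$$L=2^n,\qquad B=N\langle A_{ex}\rangle=\varepsilon/L.$$

It suffices to exclude percolation for some absolute constant $\varepsilon\in(0,1/4]$. Note that $N\le BR$.

**Reduction to boxes.** There is an angle $\varphi$ with $\int A_{ex}(\theta-\varphi)\,d\mu(\theta)\le\langle A_{ex}\rangle$. Rotate the axes so that $\varphi=0$. Enclose each object in an axis-parallel box of width 1 and height $h(\theta)$. By Eq. (6),

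$$N\int h\,d\mu\le B. \tag{11}$$

We rank the boxes by height, breaking ties with independent uniform labels. The abscissa and ordinate of a box will mean those of its center. We shall bound the probability $p$ that the boxes cross $[0,L]\times[0,3]$ from left to right.

A *chain* is a sequence of distinct boxes in which consecutive boxes intersect. A chain with abscissae $\xi_1,\dots,\xi_r$ *spans* $(u,v)$ if all $\xi_i$ lie in $(u,v)$ and consecutive terms of $u,\xi_1,\dots,\xi_r,v$ differ by at most 1. A chain spanning an interval longer than 1 is nonempty.

A crossing gives a chain of boxes that all meet the rectangle. Discard the first box of abscissa at least $L$, if there is one, and everything after it. From what remains, discard the last box of abscissa at most 0, if there is one, and everything before it. This leaves a chain $P_0$ spanning $J_0=(0,L)$.

**Selecting boxes from the chain.** Suppose that $P_{k-1}$ spans an interval $J_{k-1}$ longer than 1. Let $O_k$ be the box of highest rank in $P_{k-1}$, with center $(x_k,y_k)$ and height $h_k$. Cut $J_{k-1}$ at $x_k$ and let $J_k$ be the longer part, taking the left part in a tie.

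- If the left part is kept, let $P_k$ consist of the boxes of $P_{k-1}$ before the first one of abscissa at least $x_k$.
- If the right part is kept, let $P_k$ consist of the boxes after the last one of abscissa at most $x_k$.

In both cases $P_k$ spans $J_k$ and omits $O_k$. We stop at the first $m$ with $|J_m|\le1$. Each cut at most halves the interval, so $m\ge n$. The ranks of $O_1,\dots,O_m$ decrease.

For $k<m$, let $\pi(k)$ be the first later step that keeps the same side as step $k$, or $m$ if there is none. The map $\pi$ is determined by $x_1,\dots,x_m$.

We claim that no selected box lies between $O_k$ and $O_{\pi(k)}$ along $P_0$. Suppose that step $k$ keeps the right part, the other case being symmetric. All later selections then follow $O_k$ in the chain. Those made before step $\pi(k)$ keep the left part, so they follow $O_{\pi(k)}$. Those made after step $\pi(k)$ also follow $O_{\pi(k)}$. Selections made before step $k$ lie outside the consecutive subchain $P_{k-1}$. This proves the claim.

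The $m-1$ stretches of $P_0$ strictly between $O_k$ and $O_{\pi(k)}$ are therefore disjoint. The $k$th stretch lies in $P_{k-1}$, so its boxes have height at most $h_k$.

If the projections of $O_k$ and $O_{\pi(k)}$ on the $y$ axis are disjoint, the projections of this stretch cover the gap. Moving upward through the gap, we can choose distinct *connecting boxes* from the stretch that cover it. The first meets the horizontal line through the bottom of the gap, and each later one meets the line through the top of its predecessor. If $r_k$ connecting boxes are used, with $r_k=0$ when there is no gap, then

$$|y_k-y_{\pi(k)}|\le(r_k+1)h_k. \tag{12}$$

**Counting the selections.** All selected and connecting boxes are distinct, so the Mecke formula bounds $p$ by an integral over them.

We integrate first over the connecting boxes, in reverse order. Each has abscissa in $(0,L)$ and meets a prescribed horizontal line. By Eq. (11), each contributes at most $LB=\varepsilon$.

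Next we integrate over $y_1,\dots,y_{m-1}$ in this order, which is possible because $\pi(k)>k$. By Eq. (12), the $k$th integral, summed over $r_k$, is at most

$$\sum_{r\ge0}2(r+1)h_k\,\varepsilon^r\le4h_k.$$

The orientations and labels of $O_1,\dots,O_{m-1}$ then contribute at most $(4B)^{m-1}/(m-1)!$, the factorial coming from their decreasing ranks. The last box has $-\frac12\le y_m\le\frac72$ and contributes at most $4N$. Hence

$$p\le4N\sum_{m\ge n}\frac{(4B)^{m-1}}{(m-1)!}\,V_m(L). \tag{13}$$

Here $V_m(\ell)$ is the volume of the set of cut sequences $(x_1,\dots,x_m)$ that start from an interval of length $\ell$ and stop at step $m$.

The function $V_0$ is the indicator of $\ell\le1$. Each new length arises from two positions of the cut, so

$$V_m(\ell)\le2\int_{\ell/2}^{\ell}V_{m-1}(t)\,dt. \tag{14}$$

Start from $V_0(\ell)\le\ell^{-n-1}$ and use

$$2\int_{\ell/2}^\infty t^{-q-1}\,dt=\frac{2^{q+1}}{q}\,\ell^{-q}$$

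for $q=n,n-1,\dots,1$. This gives $\ell V_n(\ell)\le2^{n(n+3)/2}/n!$ for all $\ell$. By Eq. (14), each further step multiplies the bound on $\ell V_m(\ell)$, for $\ell\le L$, by at most $2L$. Thus

$$V_m(L)\le(2L)^{m-n}\,\frac{2^{n(n+1)/2}}{n!}.$$

We insert this in Eq. (13) and use $(m-1)!\ge(n-1)!\,(m-n)!$, $N\le BR$ and $B=\varepsilon2^{-n}$. The result is

$$p\le e^{8\varepsilon}\,R\,(4\varepsilon)^n\,2^{-n(n-1)/2}\,\frac{n}{(n!)^2}.$$

The choice of $n$ gives $R=2^{\lambda^2/2}\le2^{n^2/2}\,n^{2n}\,2^{2(\log n)^2}$. Since $n!\ge(n/e)^n$,

$$p\le e^2\,n\,2^{2(\log n)^2}\big(4\sqrt2\,e^2\varepsilon\big)^n\le(C\varepsilon)^n. \tag{15}$$

**Absence of percolation.** Tile the plane with $L\times1$ cells. Call a cell bad if the boxes connect it to the boundary of the surrounding $3\times3$ block of cells. In that case either a side column of the block is crossed horizontally, or a box meets the top or bottom edge of the block. By Eqs. (11) and (15), this has probability at most

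$$2p+2(3L+1)B\le2(C\varepsilon)^n+8\varepsilon.$$

No box is wider or taller than a cell, so the range of dependence is an absolute constant. An unbounded cluster would produce an infinite connected set of bad cells. For a small absolute $\varepsilon$ there is no such set, and Eq. (10) follows.

## V. Approximate Invariance of $B_c$

### A. The upper bound for all distributions

To prove Eq. (3), we take a system that does not percolate and show that $B\le C$.

Divide the directions modulo $\pi$ into three equal arcs. Consider the three subsystems whose directions lie in the union of two of these arcs. Any pair of directions belongs to one subsystem, and no subsystem is denser than the whole. Hence $B$ is at most the sum of the mean numbers of connections within the three subsystems. None of them percolates, so after a rotation we may assume $|\theta|\le\pi/3$ modulo $\pi$.

Pass to the slats of Sec. II, which do not percolate either. Let $\nu$ be their intensity measure on slopes, of total mass $|\nu|=N/64$. A shear preserves area and shifts all slopes equally, so we may assume that 0 is a median of $\nu$. Since $|\sin(\theta-\theta')|\le|\tan\theta-\tan\theta'|$, Eq. (7) gives

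$$B\le64\Big(8|\nu|/\rho+4\int|\sigma|\,d\nu\Big). \tag{16}$$

Fix $C_1$ so that $1-2e^{-C_1/64}$ exceeds the site percolation threshold of the square lattice.

Consider two spines with slopes $\sigma\ge s>0$ and $\sigma'\le0$, whose centers differ by $(X,Y)$. Their lines meet at horizontal displacements

$$\frac{Y-\sigma'X}{\sigma-\sigma'}\quad\text{and}\quad\frac{Y-\sigma X}{\sigma-\sigma'}$$

from the two centers. Both are at most $|X|+|Y|/s$ in absolute value. The spines therefore intersect if their centers lie in the same or adjacent cells of a $\frac18\times\frac s8$ grid.

Because 0 is a median, $\nu(\sigma\le0)\ge\nu(\sigma\ge s)$. If $s\,\nu(\sigma\ge s)\ge C_1$, the cells containing centers of both kinds would percolate, and so would the slats. Together with the reflected argument, this gives

$$s\,\nu(|\sigma|\ge s)\le2C_1\qquad\text{for all }s>0. \tag{17}$$

For $\rho<\infty$, a slat with $|\sigma|\le1/\rho$ contains a centered axis-parallel $1\times\frac1\rho$ rectangle. The same comparison on a $\frac18\times\frac1{8\rho}$ grid gives $\nu(|\sigma|\le1/\rho)/\rho\le C_1$. With Eq. (17) we obtain $|\nu|/\rho\le3C_1$.

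It remains to bound the integral in Eq. (16). For $j\in\mathbb Z$ set

$$a_j=2^j\,\nu(2^j\le|\sigma|<2^{j+1}).$$

By Eq. (17), $a_j\le2C_1$. Let $g_n=1+\lceil\log(C_0n2^n)\rceil$.

For each $n\ge5$, at most $ng_n$ indices satisfy $a_j\ge C_02^{-n}$. Otherwise we could choose among them $j_0<\dots<j_n$ with gaps at least $g_n$. The corresponding families would satisfy the criterion of Sec. III with $s_0=2^{j_0+1}$ and $s_k=2^{j_k}$ for $k\ge1$, and the slats would percolate.

Grouping the $a_j$ by size, we find

$$\int|\sigma|\,d\nu\le2\sum_ja_j\le20C_1g_5+4C_0\sum_{n\ge6}ng_n2^{-n}.$$

The right side is a finite absolute constant. This proves Eq. (3).

### B. Orientations in an angular interval

The lower bound in Eq. (4) follows from the standard branching estimate, as used for spheres in Ref. [16]. Let $T$ be the operator on $L^2(\mu)$ with kernel $A_{ex}(\theta-\theta')$. The expected number of self-avoiding paths of $k$ connections from a typical object is

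$$N^k(1,T^k1)\le\big(N\langle A_{ex}^2\rangle^{1/2}\big)^k.$$

There is no percolation if this tends to zero. By Eqs. (6) and (7),

$$B_c\ge\frac{\langle A_{ex}\rangle}{\langle A_{ex}^2\rangle^{1/2}}\ge\frac{1/\rho+\langle|\sin\gamma|\rangle}{8/\rho+2\langle\sin^2\gamma\rangle^{1/2}}. \tag{18}$$

Thus $B_c\ge1/8$ whenever $\langle\sin^2\gamma\rangle^{1/2}\le4\langle|\sin\gamma|\rangle$.

Let $\alpha=2\theta_\mu$. For $0<\alpha\le\pi$ we have

$$\langle|\sin\gamma|\rangle=\frac{2(\alpha-\sin\alpha)}{\alpha^2}\ge\frac\alpha6,\qquad\langle\sin^2\gamma\rangle\le\frac{\alpha^2}6.$$

For $\pi<\alpha\le2\pi$, the density of $\theta$ modulo $\pi$ is at most $2/\pi$. Then $P(|\sin\gamma|\le t)\le2t$, so $\langle|\sin\gamma|\rangle\ge1/4$. The condition holds in both cases. For $\alpha=0$, the first inequality in Eq. (18) gives $B_c\ge1$. This proves Eq. (4).

### C. The smallest value of $B_c$

By Eq. (6), $\langle A_{ex}\rangle\ge1/\rho$. Equation (10) with $R=\rho$ is therefore the lower bound in Eq. (5).

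For the upper bound we may assume that $\rho$ is large. On a bounded range of $\rho\ge4/\pi$ the function $\Phi$ is bounded below, and Eq. (3) suffices. Put $\lambda=\sqrt{2\log\rho}$ and

$$n=\big\lfloor\lambda-\log\lambda-\log C_0-\tfrac12\big\rfloor,\qquad s_0=1/\rho,\qquad s_{k+1}=C_0M_ks_k. \tag{19}$$

Then $n\ge5$ and $2^{-n}\le C\lambda2^{-\lambda}$. Also $s_n\le1$, because

$$\log\frac{s_n}{s_0}=\frac{n^2}2+n\big(\log n+\log C_0+\tfrac12\big)\le\frac12\big(n+\log n+\log C_0+\tfrac12\big)^2\le\frac{\lambda^2}2.$$

For $k=0,\dots,n$, place objects at the angle $\arctan s_k$ with density $N_k=64C_02^{-n}/s_k$. By Secs. II and III this system percolates. Let $\mu$ give these angles weights proportional to the $N_k$. Using Eq. (7) and $s_k\ge1/\rho$, we obtain

$$B_c\le\sum_{k=0}^nN_k\Big(\frac8\rho+4s_k\Big)\le768\,C_0\,(n+1)\,2^{-n}\le C\lambda^22^{-\lambda}. \tag{20}$$

This completes the proof of Eq. (5).

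Aligned objects have $B_c\ge1$, so $1\le\sup_\mu B_c\le C$. Therefore, for every convex shape of finite aspect ratio,

$$c\,\frac{2^{\sqrt{2\log\rho}}}{\log\rho}\le\frac{\sup_\mu B_c}{\inf_\mu B_c}\le C\,\frac{2^{\sqrt{2\log\rho}}}{\log\rho}. \tag{21}$$

## VI. Discrepancy with the Previously Proposed Universal Range

Equation (5) rules out any positive lower limit on $B_c$ that holds for all shapes and orientation distributions, including the value 3.2 of Ref. [3]. For widthless sticks, the construction leading to Eq. (20) works with $1/\rho$ in Eq. (19) replaced by any small number. Hence $\inf_\mu B_c=0$ for this single shape.

The effect does not require a specially designed distribution. Let $\sigma=\tan\theta$ have the Lorentzian density $\delta/[\pi(\delta^2+\sigma^2)]$. This is the distribution of directions obtained by compressing an isotropic system along $y$ by a factor $\delta$. Take $\delta$ small and $\rho\ge1/\delta$, and put $\lambda=\sqrt{2\log(1/\delta)}$. We show that

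$$c\,\lambda^22^{-\lambda}\le B_c\le C\,\lambda^32^{-\lambda}. \tag{22}$$

With probability bounded below, one object of a pair has slope in $[\delta,2\delta]$ and the other has slope in $[-\delta,0]$. Equation (6) then gives $\langle A_{ex}\rangle\ge c\delta$, and the lower bound follows from Eq. (10).

For the upper bound, $P(|\sigma|>t)\le\delta/t$ implies that the mean of $|\sin\theta|$ is at most $\delta(1+\ln(1/\delta))$. By Eq. (7), $\langle A_{ex}\rangle\le C\lambda^2\delta$. Now use Eq. (19) with the present $\lambda$ and with $s_0=\delta$. Let family 0 have $|\sigma|\le\delta$, and let family $k\ge1$ have $s_k\le|\sigma|\le\frac32s_k$. These families are disjoint and lie within $|\theta|\le\pi/3$. Family $k$ has probability at least $\delta/(11s_k)$. The criterion gives $N_c\le704\,C_02^{-n}/\delta$, and Eq. (22) follows. In particular, $B_c\to0$ as $\delta\to0$.

The source of the discrepancy is visible in Sec. III. Each of the $n+1$ families adds only about $2^{-n}$ to $B$, yet each intermediate family nearly doubles the length of the clusters available to the next. The average excluded area adds these contributions, whereas their effects on cluster length multiply.

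There is no conflict with the simulations of Refs. [4–7], which concern moderate aspect ratios or isotropic orientations. The function $\Phi$ also decays very slowly: its maximum is about 1.13, and $\Phi(10^6)\approx0.50$.

## VII. Summary

For identical convex objects in the plane, $N_c\le C/\langle A_{ex}\rangle$ holds for every shape and every distribution of orientations. When the orientations are uniform in an interval, the excluded area determines the threshold up to absolute constant factors for all shapes. For arbitrary distributions it can overestimate the threshold, and Eq. (21) gives the exact order of the largest possible error in terms of the aspect ratio. The best constants, and a proof of the percent-level invariance observed for squares, remain open.

## References

[1] L. Onsager, Ann. N.Y. Acad. Sci. **51**, 627 (1949).

[2] I. Balberg, C. H. Anderson, S. Alexander and N. Wagner, Phys. Rev. B **30**, 3933 (1984).

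[3] I. Balberg, Phys. Rev. B **31**, 4053 (1985).

[4] S. Sreenivasan, D. R. Baker, G. Paul and H. E. Stanley, arXiv:cond-mat/0205665 (2002).

[5] S. Mertens and C. Moore, Phys. Rev. E **86**, 061109 (2012).

[6] J. Li and M. Östling, Phys. Rev. E **88**, 012101 (2013).

[7] M. A. Klatt, G. E. Schröder-Turk and K. Mecke, J. Stat. Mech. (2017) 023302.

[8] A. P. Chatterjee and Yu. Yu. Tarasevich, arXiv:2405.13728 (2024).

[9] D. Grazioli, A. Simone, A. Durant, A. P. Chatterjee and C. Grimaldi, Phys. Rev. E **114**, 044303 (2026); Yu. Yu. Tarasevich, arXiv:2611.07484 (2026).

[10] J. Jonasson, Ann. Probab. **29**, 624 (2001).

[11] E. I. Broman, arXiv:2111.01520 (2021).

[12] R. Meester, R. Roy and A. Sarkar, J. Stat. Phys. **75**, 123 (1994).

[13] L. R. Fontes, T. S. Mountford, D. Ungaretti and M. E. Vares, arXiv:2101.06207 (2021).

[14] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Ch. 4.

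[15] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[16] M. D. Penrose, Ann. Appl. Probab. **6**, 528 (1996).
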